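\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_0^{T_\varepsilon}\!\!\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\overline{\Omega}}

\begin{document}

\title[Boundedness in a doubly degenerate nutrient taxis system]
{A short proof of boundedness in a two-dimensional doubly degenerate nutrient taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the doubly degenerate nutrient taxis system
\begin{equation}\tag{$\star$}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\\
v_t=\Delta v-uv,
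\end{cases}
\end{equation}
with $\chi>0$, $\ell\ge0$ and no-flux boundary conditions in a smooth bounded convex planar domain. Zhang and Li showed that it has a global bounded weak solution for initial data of any size. We give a short proof of their theorem. The substitution $w=ue^{-\chi v}$ leads directly from the basic energy estimate to an $L^4$ bound, and a truncation argument with respect to the finite measure $v\,dx\,dt$ then gives boundedness. One weighted Ladyzhenskaya inequality serves for both steps.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

Colonies of \emph{Bacillus subtilis} form branched patterns when they are grown on agar with little nutrient \cite{FM}. Kawasaki et al.\ \cite{Kaw} modelled this by a motility proportional to the product of the cell density $u$ and the nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{LMP} added a drift toward the nutrient and arrived at
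\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\\
v_t=\Delta v-uv.
\end{cases}
\end{equation}
Cell diffusion degenerates both at $u=0$ and at $v=0$. Since the nutrient is used up as $t\to\infty$, the second degeneracy affects every estimate that is to be uniform in time.

In one dimension, bounded weak solutions of \eqref{sys} were constructed by Winkler \cite{W21} and by Li and Winkler \cite{LW}. In convex planar domains, Winkler \cite{W22,W24} treated small $v_0$. For large data and with $u^\alpha$ in place of $u^2$ in the taxis term, Li \cite{Li} obtained global solutions for $1<\alpha<\frac32$, and Winkler \cite{W24} obtained bounded ones for $\alpha<2$. The case $\alpha=2$ with large data was settled by Zhang and Li \cite{ZL}. Later work concerns large time behavior \cite{Wu}, logistic sources \cite{ZL26}, two species \cite{TLZ} and higher dimensions \cite{Le}. Recently, Winkler \cite{W26} proved uniqueness, and extended the planar existence theory to all continuous nonnegative $u_0\not\equiv0$.

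The proof in \cite{ZL} begins with a basic energy estimate. It continues with a second energy, built from $\io u\ln u$ and $\io v^{-3}|\nabla v|^4$, whose dissipation controls $\io v^{-5}|\nabla v|^6$. Then come $L^p$ bounds for every finite $p$ and a Moser iteration taken from \cite{W24}. Three different weighted interpolation inequalities are needed along the way. Variants of these tools also underlie \cite{Le,ZL26}. Our purpose is to show that everything between the basic energy estimate and the $L^\infty$ bound can be replaced by one inequality and two short testing arguments.

\medskip
\textbf{Main results.} Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with smooth boundary and outer normal $\nu$. We study
\begin{equation}\label{P}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv, & x\in\Omega,\ t>0,\\
v_t=\Delta v-uv, & x\in\Omega,\ t>0,\\
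(uv\nabla u-\chi u^2v\nabla v)\cdot\nu=\nabla v\cdot\nu=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{cases}
\end{equation}
under the hypotheses
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\qquad \io\ln u_0>-\infty,\qquad v_0>0\ \text{ in }\bom .
\end{equation}
In particular, $\io u_0>0$. The following is \cite[Theorem 1.1]{ZL}.

\begin{thm}\label{main}
Let $\chi>0$ and $\ell\ge0$, and assume \eqref{init}. Then \eqref{P} has a global weak solution, in the sense of Definition \ref{def}, with
\begin{equation}\label{reg}
u\in C^0(\bom\times[0,\infty)),\qquad v\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)).
\end{equation}
It satisfies $u>0$ a.e.\ in $\Omega\times(0,\infty)$, $v>0$ in $\bom\times[0,\infty)$, and
\begin{equation}\label{bound}
\sup_{t>0}\big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big\}<\infty .
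\end{equation}
\end{thm}

The proof rests on two observations. First, testing the equation for $u$ by $u^{p-1}$ produces the term $\io u^{p+1}v|\nabla v|^2$, whose degree in $u$ exceeds that of $\io u^p$. This is what the second energy in \cite{ZL} is needed for. In terms of $w=ue^{-\chi v}$, however, the whole cell flux is a multiple of $\nabla w$, and the corresponding term is essentially $\io w^pv_t$. This has the right degree, and the basic energy estimate already bounds $\iint v_t^2/v$. Second, the measure $v\,dx\,dt$ has finite mass over the entire time axis and supports a parabolic Sobolev inequality. If level sets are measured by it, the usual truncation method applies without any lower bound for $v$.

Several ingredients are borrowed. The substitution is classical in models where the signal does not diffuse \cite{FFH,FT}, and the same structure of the flux lies behind the functional $\io(u\ln u-uv)$ in \cite{ZL26}. The truncation method is that of De Giorgi and Stampacchia \cite{St}. The Lyapunov functional in Lemma \ref{energy} combines those of \cite[Lemmas 3.2 and 3.3]{ZL}, which go back to \cite{W21,W12}, and the bound for $\iint u^2v$ obtained there is \cite[Lemma 3.7]{ZL}. Lemma \ref{lady} is a relative of the weighted inequalities in \cite{W22,W24} and \cite[Lemmas 3.4 and 3.5]{ZL}. The approximation and the final compactness argument follow \cite{W24,ZL}. What appears to be new is the route through Lemmas \ref{L4} and \ref{Linf}. We use no result about \eqref{sys} from the literature, only the general facts stated in Section \ref{sec2}.

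Section \ref{sec2} introduces weak solutions and the regularized problems. Section \ref{sec3} contains the weighted inequality, the energy estimate and the $L^4$ bound. In Section \ref{sec4} we derive the $L^\infty$ bound and prove Theorem \ref{main}.

\section{Preliminaries. The regularized problems}\label{sec2}

Our solution concept is that of \cite[Definition 2.1]{ZL}, with a misprint in the sign of the diffusion term corrected.

\begin{defn}\label{def}
A pair of nonnegative functions $u\in L^1_{loc}(\bom\times[0,\infty))$ and $v\in L^\infty_{loc}(\bom\times[0,\infty))$ is a \emph{global weak solution} of \eqref{P} if $u^2$ and $v$ belong to $L^1_{loc}([0,\infty);W^{1,1}(\Omega))$, if $u^2v\nabla v\in L^1_{loc}(\bom\times[0,\infty);\mathbb R^2)$, and if
\begin{align}
-\int_0^\infty\!\!\io u\phi_t-\io u_0\phi(\cdot,0)
&=\int_0^\infty\!\!\io\Big(-\frac12v\nabla u^2+\chi u^2v\nabla v\Big)\cdot\nabla\phi+\ell\int_0^\infty\!\!\io uv\phi,\label{wu}\\
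\int_0^\infty\!\!\io v\phi_t+\io v_0\phi(\cdot,0)
&=\int_0^\infty\!\!\io\nabla v\cdot\nabla\phi+\int_0^\infty\!\!\io uv\phi\label{wv}
\end{align}
for every $\phi\in C_0^\infty(\bom\times[0,\infty))$.
\end{defn}

We regularize by lifting the initial cell density. For $\eps\in(0,1)$, consider
\begin{equation}\label{Pe}
\begin{cases}
u_{\eps t}=\nabla\cdot(u_\eps v_\eps\nabla u_\eps)-\chi\nabla\cdot(u_\eps^2v_\eps\nabla v_\eps)+\ell u_\eps v_\eps, & x\in\Omega,\ t>0,\\
v_{\eps t}=\Delta v_\eps-u_\eps v_\eps, & x\in\Omega,\ t>0,\\
\partial_\nu u_\eps=\partial_\nu v_\eps=0, & x\in\partial\Omega,\ t>0,\\
u_\eps(x,0)=u_0(x)+\eps,\quad v_\eps(x,0)=v_0(x), & x\in\Omega.
\end{cases}
\end{equation}

\begin{lem}\label{local}
There are $T_\eps\in(0,\infty]$ and a classical solution of \eqref{Pe} with
\[
u_\eps,v_\eps\in C^0([0,T_\eps);W^{1,4}(\Omega))\cap C^\infty(\bom\times(0,T_\eps)),
\]
both components being positive in $\bom\times[0,T_\eps)$. If $T_\eps<\infty$, then $u_\eps+v_\eps+\frac1{u_\eps}+\frac1{v_\eps}$ is unbounded in $\Omega\times(0,T_\eps)$. Moreover,
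\begin{equation}\label{basic}
v_\eps\le\|v_0\|_{L^\infty(\Omega)},\qquad
\io u_0\le\io u_\eps\le\io(u_0+1+\ell v_0),\qquad
\iq u_\eps v_\eps\le\io v_0 .
\end{equation}
\end{lem}

\begin{proof}
On the state space $(0,\infty)^2$ the diffusion matrix is smooth and upper triangular, with positive diagonal entries. Existence and the extensibility criterion are therefore given by Amann's theory \cite[Theorems 14.4, 14.6 and 15.5]{Am}. The bounds \eqref{basic} follow from the maximum principle and from $\frac d{dt}\io u_\eps=\ell\io u_\eps v_\eps$ and $\frac d{dt}\io v_\eps=-\io u_\eps v_\eps$.
\end{proof}

We shall use the following standard facts, in which $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\smallskip\noindent
\textbf{(F1)} \cite{Lions} Since $\Omega$ is convex, every $z\in C^2(\bom)$ with $\partial_\nu z=0$ on $\partial\Omega$ satisfies $\partial_\nu|\nabla z|^2\le0$ on $\partial\Omega$.

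\smallskip\noindent
\textbf{(F2)} There are $C,\lambda>0$ such that the Neumann heat semigroup satisfies, for $t>0$,
\[
\|\nabla e^{t\Delta}f\|_\infty\le C(1+t^{-3/4})e^{-\lambda t}\|f\|_4,\qquad
\|\nabla e^{t\Delta}f\|_\infty\le\|\nabla f\|_\infty
\]
for $f\in L^4(\Omega)$ and $f\in W^{1,\infty}(\Omega)$, respectively. The first estimate is \cite[Lemma 1.3]{W10}. The second follows from (F1) and the maximum principle for $|\nabla e^{t\Delta}f|^2$.

\smallskip\noindent
\textbf{(F3)} \cite[Theorem 1.3 and Remark 1.4]{PV} Let $K,T\in(0,\infty)$, and let $z\in C^0([0,T);W^{1,4}(\Omega))\cap C^{2,1}(\bom\times(0,T))$ be a positive solution of
\[
z_t=\nabla\cdot(az\nabla z+zb)+g\ \text{ in }\Omega\times(0,T),\qquad (az\nabla z+zb)\cdot\nu=0\ \text{ on }\partial\Omega\times(0,T),
\]
where $\frac1K\le a\le K$, $z+|b|+|g|\le K$ and $\|z(\cdot,0)\|_{W^{1,\infty}(\Omega)}\le K$. Then $\|z\|_{C^{\theta,\theta/2}(\bom\times[0,T))}\le C$, with $\theta\in(0,1)$ and $C$ depending only on $K$, $T$ and $\Omega$.

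\smallskip\noindent
\textbf{(F4)} (\cite[Theorem IV.5.3]{LSU} with a cut-off in time.) Let $\theta\in(0,1)$ and $0<\tau<T<\infty$. If $z_t=\Delta z+g$ in $\Omega\times(0,T)$ and $\partial_\nu z=0$ on the boundary, then the norm of $z$ in $C^{2+\theta,1+\theta/2}(\bom\times[\tau,T))$ is at most $C(\theta,\tau,T,\Omega)$ times the sum of the norms of $z$ and $g$ in $C^{\theta,\theta/2}(\bom\times[0,T))$.

\smallskip
Until the proof of Theorem \ref{main} we write $(u,v)$ for $(u_\eps,v_\eps)$. Unless stated otherwise, the constants $C,c_1,c_2,\dots$ depend only on $\Omega,\chi,\ell,u_0$ and $v_0$. They never depend on $\eps$ or $t$. Differential inequalities hold on $(0,T_\eps)$, and the functionals in them are continuous at $t=0$ by Lemma \ref{local}.

\section{A weighted Ladyzhenskaya inequality. An $L^4$ bound for $u$}\label{sec3}

For positive $\psi\in C^1(\bom)$ we set
\[
G(\psi):=\io\psi+\io\frac{|\nabla\psi|^4}{\psi^3}.
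\]
For $\psi\equiv1$, the next lemma is Ladyzhenskaya's inequality.

\begin{lem}\label{lady}
There is $C=C(\Omega)$ such that for all $\varphi\in W^{1,\infty}(\Omega)$ and all positive $\psi\in C^1(\bom)$,
\begin{equation}\label{L}
\io\varphi^4\psi\le C\io\varphi^2\cdot\io\psi|\nabla\varphi|^2+C\,G(\psi)\Big(\io\varphi^2\Big)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $X:=\|\varphi^2\psi^{1/2}\|_2$, so that $\|\varphi\psi^{1/4}\|_4=X^{1/2}$. The embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$ and H\"older's inequality give
\begin{align*}
X&\le C\io|\varphi|\,\psi^{1/2}|\nabla\varphi|+C\io|\varphi|\cdot|\varphi|\psi^{1/4}\cdot\big(\psi^{1/4}+\psi^{-3/4}|\nabla\psi|\big)\\
&\le C\|\varphi\|_2\|\psi^{1/2}\nabla\varphi\|_2+C\|\varphi\|_2\,X^{1/2}\,G(\psi)^{1/4}.
\end{align*}
By Young's inequality the last term is at most $\frac12X+C\|\varphi\|_2^2G(\psi)^{1/2}$. We absorb $\frac12X$ and square.
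\end{proof}

The basic energy estimate shows that $G(v)$ and $\io v_t^2/v$ are integrable over the whole existence interval.

\begin{lem}\label{energy}
Let $h(t):=G(v)+\io\frac{v_t^2}{v}$. Then
\begin{equation}\label{E}
\int_0^{T_\eps}h\le C,\qquad \iq\frac vu|\nabla u|^2\le C,\qquad -\io\ln u\le C\ \text{ on }(0,T_\eps).
\end{equation}
\end{lem}

\begin{proof}
Testing the two equations by $-1/u$ and $-\Delta v$, respectively, we obtain
\begin{align}
-\frac d{dt}\io\ln u&=-\io\frac vu|\nabla u|^2+\chi\io v\nabla u\cdot\nabla v-\ell\io v,\label{e1}\\
\frac12\frac d{dt}\io|\nabla v|^2&=-\io|\Delta v|^2-\io v\nabla u\cdot\nabla v-\io u|\nabla v|^2.\label{e2}
\end{align}
Put $z:=\ln v$ and $f:=|\nabla z|^2$. Then $z_t=\Delta z+f-u$, and hence
\[
f_t=\Delta f-2|D^2z|^2+2\nabla z\cdot\nabla f-2\nabla z\cdot\nabla u .
\]
Since $v\nabla z=\nabla v$, it follows that
\[
(vf)_t-\Delta(vf)+2v|D^2z|^2=-2\nabla u\cdot\nabla v-\frac uv|\nabla v|^2\le\frac vu|\nabla u|^2 .
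\]
We integrate this over $\Omega$, where $\io\Delta(vf)=\int_{\partial\Omega}v\,\partial_\nu f\le0$ by (F1). Adding $2$ times \eqref{e1} and $2\chi$ times \eqref{e2}, we find
\[
\frac d{dt}\io\Big(-2\ln u+\chi|\nabla v|^2+\frac{|\nabla v|^2}{v}\Big)+\io\frac vu|\nabla u|^2+2\io v|D^2z|^2\le0 .
\]
The functional is bounded above at $t=0$ by \eqref{init}. It is bounded below by \eqref{basic}, because $\ln u\le u$. This proves the last two claims in \eqref{E}, and also $\iq v|D^2z|^2\le C$.

It remains to estimate the three terms of $h$. An integration by parts gives
\[
\io vf^2=\io f\,\nabla z\cdot\nabla v=-\io v\big(f\Delta z+2\nabla z\cdot D^2z\,\nabla z\big)\le4\io vf|D^2z| ,
\]
so that
\[
\io\frac{|\nabla v|^4}{v^3}=\io vf^2\le16\io v|D^2z|^2
\]
by the Cauchy--Schwarz inequality. Next, Morrey's inequality bounds the oscillation of $v^{1/4}$ by $C\|\nabla v^{1/4}\|_4$, and $\min_{\bom}v\cdot\io u_0\le\io uv$ by \eqref{basic}. Therefore
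\[
\io v\le|\Omega|\max_{\bom}v\le C\io uv+C\io\frac{|\nabla v|^4}{v^3}.
\]
In view of \eqref{basic}, we have shown that $\int_0^{T_\eps}G(v)\le C$. Finally, \eqref{L} with $\varphi=\sqrt u$ and $\psi=v$, together with the mass bound, yields $\io u^2v\le C\io\frac vu|\nabla u|^2+CG(v)$. Consequently
\[
\io\frac{v_t^2}v=\io v(\Delta z+f-u)^2\le C\io v|D^2z|^2+C\io\frac vu|\nabla u|^2+CG(v),
\]
and the time integral of the right-hand side is bounded.
\end{proof}

We come to the main step. The function $w:=ue^{-\chi v}$ satisfies $\partial_\nu w=0$ on $\partial\Omega$, and the first equation in \eqref{Pe} reads
\begin{equation}\label{weq}
u_t=e^{\chi v}(w_t+\chi v_tw)=\nabla\cdot\big(e^{2\chi v}vw\nabla w\big)+\ell e^{\chi v}vw .
\end{equation}
By \eqref{basic} we have $1\le e^{\chi v}\le C$, and thus $w\le u\le Cw$.

\begin{lem}\label{L4}
We have
\begin{equation}\label{u4}
\io u^4\le C\ \text{ on }(0,T_\eps)\qquad\text{and}\qquad\iq u^8v\le C .
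\end{equation}
\end{lem}

\begin{proof}
Let
\[
y(t):=\io\big(1+e^{\chi v}w^4\big),\qquad D(t):=\io vw^3|\nabla w|^2 .
\]
The function $\varphi=(1+w^4)^{1/2}$ satisfies $\io\varphi^2\le y$ and $|\nabla\varphi|^2=\frac{4w^6}{1+w^4}|\nabla w|^2\le4w^3|\nabla w|^2$. Hence \eqref{L} with $\psi=v$ gives
\begin{equation}\label{w8}
\io w^8v\le C\big(yD+hy^2\big).
\end{equation}
Since $e^{\chi v}w^4=e^{-3\chi v}u^4$, we obtain from \eqref{weq} that
\[
y'=4\io w^3u_t-3\chi\io e^{\chi v}w^4v_t=-12\io e^{2\chi v}vw^3|\nabla w|^2+\io e^{\chi v}w^4(4\ell v-3\chi v_t).
\]
By the Cauchy--Schwarz inequality, \eqref{w8} and Young's inequality,
\[
y'+12D\le C\Big(\io w^8v\Big)^{1/2}\Big(\io v+\io\frac{v_t^2}v\Big)^{1/2}\le C(hyD)^{1/2}+Chy\le D+Chy .
\]
Now $y(0)\le C$ and $\int_0^{T_\eps}h\le C$. Gronwall's lemma gives $y\le C$, and an integration then gives $\int_0^{T_\eps}D\le C$. The second bound in \eqref{u4} follows from \eqref{w8}.
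\end{proof}

\section{Boundedness and global existence of weak solutions}\label{sec4}

The first bound in \eqref{u4} controls $\nabla v$. The second then starts a truncation argument in which level sets are measured by $v\,dx\,dt$.

\begin{lem}\label{Linf}
We have $|\nabla v|\le C$ and $u\le C$ in $\Omega\times(0,T_\eps)$.
\end{lem}

\begin{proof}
By \eqref{basic} and \eqref{u4}, $\|uv\|_4\le C$. Duhamel's formula and (F2) therefore give
\[
\|\nabla v(\cdot,t)\|_\infty\le\|\nabla v_0\|_\infty+C\int_0^\infty(1+s^{-3/4})e^{-\lambda s}\,ds\le C .
\]
For $k\ge k_0:=\|u_0\|_\infty+1$, let
\[
\varphi:=(u-k)_+,\qquad m(k):=\int_0^{T_\eps}\!\!\int_{\{u>k\}}v .
\]
We test the first equation in \eqref{Pe} by $2\varphi$. Using Young's inequality, the bound for $\nabla v$, and $u\ge1$ on $\{u>k\}$, we get
\[
\frac d{dt}\io\varphi^2+\io v|\nabla\varphi|^2\le\int_{\{u>k\}}\big(\chi^2u^3v|\nabla v|^2+2\ell u^2v\big)\le C\int_{\{u>k\}}u^3v ,
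\]
with $C$ independent of $k$. Since $\varphi(\cdot,0)=0$, H\"older's inequality and \eqref{u4} yield
\[
\sup_{0<t<T_\eps}\io\varphi^2+\iq v|\nabla\varphi|^2\le C\Big(\iq u^8v\Big)^{3/8}m(k)^{5/8}\le Cm(k)^{5/8}.
\]
We insert this into the time integral of \eqref{L} with $\psi=v$, and recall that $\int_0^{T_\eps}G(v)\le C$. This gives $c_1,c_2>0$ such that $m(k_0)\le c_2$ and
\[
(j-k)^4\,m(j)\le\iq\varphi^4v\le c_1\,m(k)^{5/4}\qquad\text{for all }j>k\ge k_0 .
\]
Define $d>0$ by $d^4=2^{20}c_1c_2^{1/4}$, and put $k_n:=k_0+d(1-2^{-n})$. If $m(k_n)\le c_22^{-16n}$, then
\[
m(k_{n+1})\le c_1d^{-4}2^{4n+4}c_2^{5/4}2^{-20n}=c_22^{-16(n+1)} .
\]
By induction $m(k_n)\to0$, and so $m(k_0+d)=0$. As $v$ is positive and $u$ is continuous, this means that $u\le k_0+d$.
\end{proof}

On bounded time intervals the degeneracy at $v=0$ now disappears, and standard regularity theory applies.

\begin{lem}\label{hoelder}
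We have $T_\eps=\infty$. For $0<\tau<T<\infty$ there are $\theta=\theta(T)\in(0,1)$, $C(T)$ and $C(\tau,T)$, all independent of $\eps$, such that
\begin{gather}
\frac1v\le C(T)\ \text{ in }\bom\times[0,T),\qquad
\|u\|_{C^{\theta,\theta/2}(\bom\times[0,T))}+\|v\|_{C^{\theta,\theta/2}(\bom\times[0,T))}\le C(T),\label{h1}\\
\|v\|_{C^{2+\theta,1+\theta/2}(\bom\times[\tau,T))}\le C(\tau,T).\label{h2}
\end{gather}
\end{lem}

\begin{proof}
Let $T\le T_\eps$ be finite. By Lemma \ref{Linf} and comparison, $v\ge e^{-Ct}\min_{\bom}v_0$. We may thus apply (F3) to $z=u$ with $(a,b,g)=(v,-\chi uv\nabla v,\ell uv)$, and to $z=v$ with $(a,b,g)=(1/v,0,-uv)$. This proves \eqref{h1}, and \eqref{h2} follows from (F4).

Suppose that $T_\eps<\infty$, and take $T=T_\eps$. By \eqref{h2} there is a number $M$ with $|v_t|\le M$ in $\bom\times[T/2,T)$. The minimum principle for \eqref{weq}, read as a linear equation for $w$, gives
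\[
u\ge w\ge e^{-\chi MT}\min_{\bom}w(\cdot,T/2)>0\qquad\text{in }\bom\times[T/2,T).
\]
Hence $u+v+\frac1u+\frac1v$ is bounded in $\Omega\times(0,T_\eps)$, contrary to Lemma \ref{local}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We restore the index $\eps$. By Lemma \ref{hoelder}, the Arzel\`a--Ascoli theorem and a diagonal argument, there are functions $u\ge0$ and $v>0$ as in \eqref{reg} such that, along a sequence $\eps\searrow0$,
\[
(u_\eps,v_\eps)\to(u,v)\ \text{ in }C^0_{loc}(\bom\times[0,\infty)),\qquad v_\eps\to v\ \text{ in }C^{2,1}_{loc}(\bom\times(0,\infty)).
\]
The bound \eqref{bound} follows from \eqref{basic} and Lemma \ref{Linf}.

Fix $T>0$. By dominated convergence, $\nabla v_\eps\to\nabla v$ in $L^2(\Omega\times(0,T))$. Since $u_\eps/v_\eps\le C(T)$ on this set, \eqref{E} bounds $\nabla u_\eps$ in $L^2(\Omega\times(0,T))$, and so $\nabla u_\eps\rightharpoonup\nabla u$ in that space. In particular $u^2\in L^2((0,T);W^{1,2}(\Omega))$ with $\nabla u^2=2u\nabla u$, and all integrability requirements of Definition \ref{def} are met. The pair $(u_\eps,v_\eps)$ satisfies \eqref{wu} and \eqref{wv} with $u_0+\eps$ in place of $u_0$. Each integrand there is a uniformly convergent factor multiplied by at most one of $\nabla u_\eps$ and $\nabla v_\eps$. We may therefore pass to the limit, and $(u,v)$ is a global weak solution.

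Finally, let $c_1$ be an upper bound for all $u_\eps$. The functions $\ln(c_1/u_\eps(\cdot,t))$ are nonnegative, and their integrals are bounded by \eqref{E}. By Fatou's lemma, $\io\ln(c_1/u(\cdot,t))<\infty$ for each $t>0$. Hence $u>0$ a.e.\ in $\Omega\times(0,\infty)$.
\end{proof}

\end{document}
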